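\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm d}

\begin{document}

\title[Localization and log-derivatives of heat kernels]{Optimal localization and logarithmic derivative bounds for sub-Riemannian heat kernels}
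\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the small-time asymptotics of the heat kernel on a possibly incomplete sub-Riemannian manifold can be localized regardless of the drift. Localization then holds for all mixed derivatives in time and in both space variables. This strengthens both the hypothesis and the conclusion of the localization theorem of Neel and Sacchelli, and it gives the fully differentiable Ben Arous expansion. The derivatives are controlled by an estimate that needs no hypothesis at all: on compacts, each derivative of the heat kernel is at most a power of $1/t$ times the heat kernel.

We then ask for the best power. If the drift is spanned by the horizontal fields and their first brackets, we prove Sheu-Hsu-Stroock-Turetsky bounds of all orders on every compact, including the diagonal and abnormal minimizers. When these fields span a bundle of constant rank, the condition is also necessary. For general drifts, no universal power exists, even for the horizontal gradient.
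\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Neel and Sacchelli \cite{NS} showed that, on a sub-Riemannian manifold that need not be complete, the small-time behavior of the heat kernel and of its derivatives in the terminal point is determined by a compact region, provided the points are not too close to infinity. Their work leaves three restrictions: the condition on the distance to infinity, the type of derivative allowed, and, for logarithmic derivatives, the absence of abnormal minimizers. The purpose of this paper is to find out how far each of these can be removed. We state the results in this section, together with the earlier work to which they should be compared.

\subsection{Sub-Laplacians and heat kernels}

Let $M$ be a connected smooth manifold of dimension $m$ with a smooth volume $\mu$. A \emph{sub-Laplacian} is an operator
\begin{equation}\label{Eqn:Delta}
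\Delta=\sum_{i=1}^k\cZ_i^2+\cZ_0 ,
\end{equation}
where the vector fields are smooth and $\cZ_1,\dots,\cZ_k$ are bracket-generating. The drift $\cZ_0$ is arbitrary. It suffices that \eqref{Eqn:Delta} hold locally, since a partition of unity $\sum\phi_j^2=1$ then gives such a representation on any relatively compact open set, and we only use it on such sets.

A curve is horizontal if $\dot\gamma=\sum_{i\geq1}h_i\cZ_i(\gamma)$. Its length is $\int|h|$, with the control $h$ chosen of minimal norm. We write $d$ for the resulting distance, $B(x,r)$ for its balls, and $d(x,\infty)$ for the supremum of the radii for which $B(x,r)$ is relatively compact. Let $X_t$ be the diffusion generated by $\Delta$, killed on explosion, and let $p_t(x,y)$ be its density with respect to $\mu$. For $U$ open, $p^U_t$ is the density of the diffusion killed on leaving $U$, and $p_t(x,U^c,y)=p_t(x,y)-p_t^U(x,y)$.

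Throughout, $D$ denotes an operator
\[
D=\partial_t^l\,Z_x^\alpha\,Z_y^\beta ,
\]
where $l\geq0$, and $Z^\alpha$ and $Z^\beta$ are finite, possibly empty, products of arbitrary smooth vector fields, acting on the variable shown. The constants $c$, $C$ and $N$ may change from line to line.

\subsection{Localization}

The logarithmic asymptotics $4t\log p_t\to-d^2$ were proved by L\'eandre \cite{LeandreMaj,LeandreMin} for structures on $\R^m$ with bounded coefficients. Examples of Azencott \cite{Azencott} and Hsu \cite{HsuIncomplete} show that they can fail on an incomplete manifold. Two sufficient conditions on a compact $\K\subset M\times M$ are used in \cite{NS}.
\begin{itemize}
\item The \emph{strong condition}, due to Hsu, is that $d(x,y)<d(x,\infty)+d(y,\infty)$ on $\K$.
\item The \emph{weak condition} is that, for some $\eps>0$, the set $\{z:d(x,z)+d(z,y)<d(x,y)+\eps\}$ is relatively compact for each $(x,y)\in\K$, and that $\Delta$ satisfies the sector condition of Bailleul and Norris \cite{BN}. The latter means that $\Delta$ differs from $\operatorname{div}_\mu\nabla$ by a horizontal vector field of bounded length on $M$.
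\end{itemize}
Only the first allows an arbitrary drift. We replace it by the following.

\begin{definition}
For a compact $K\subset M$ and a horizontal curve $\gamma$, let $\ell_K(\gamma)$ be the length of the part of $\gamma$ that lies in $K$. Set
\[
e_K(x,y)=\inf\{\ell_K(\gamma):\gamma\text{ joins $x$ to $y$ and is not contained in }K\},\qquad e=\sup_K e_K ,
\]
with $\inf\emptyset=\infty$. The pair $(x,y)$ satisfies the \emph{escape condition} if $d(x,y)<e(x,y)$.
\end{definition}

By considering the first and last times at which a curve is outside $K$, we see that $e(x,y)\geq d(x,\infty)+d(y,\infty)$. So the strong condition implies the escape condition. The two agree if $M$ has one end, but not in general. On the flat cylinder $(0,1)\times\mathbb S^1$, the points $(a,\theta)$ and $(1-a,\theta)$ with $a\leq1/4$ have $d=1-2a$ and $e=1$, while their distances to infinity add up to $2a$.

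\begin{theorem}\label{THM:Local}
Let $\K\subset M\times M$ be compact. Suppose that every pair in $\K$ satisfies the escape condition, or that $\K$ satisfies the weak condition. Then there are a relatively compact open set $U$, with $\K\subset U\times U$, and $\delta>0$ such that, for every $D=\partial_t^lZ_x^\alpha Z_y^\beta$,
\begin{align}
\lim_{t\searrow0}4t\log p_t(x,y)&=-d^2(x,y),\label{Eqn:L1}\\
\limsup_{t\searrow0}4t\log|Dp_t(x,y)|&\leq-d^2(x,y),\label{Eqn:L2}\\
\limsup_{t\searrow0}4t\log|Dp_t(x,U^c,y)|&\leq-\left(d^2(x,y)+\delta\right),\label{Eqn:L3}
\end{align}
uniformly on $\K$.

Conversely, suppose that $(x,y)$ does not satisfy the escape condition. Then there is a smooth horizontal vector field $b$ such that, for the heat kernel of $\Delta+b$, \eqref{Eqn:L3} fails at $(x,y)$, with $D$ the identity, for every $U$ and $\delta$.
\end{theorem}

Thus the escape condition is necessary and sufficient for localization to hold for all drifts. In \cite[Theorem 1.2]{NS}, the estimates \eqref{Eqn:L1}--\eqref{Eqn:L3} are proved under the strong or the weak condition, for $y$-derivatives. Time derivatives are added there when $\Delta$ is symmetric. Mixed $x$- and $y$-derivatives are excluded even then, and \cite[Remark 1.5]{NS} asks whether they can be treated without global control of the geometry. They can, because of the next result, in which nothing is assumed about $M$ or the drift.

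\begin{theorem}\label{THM:Compare}
Let $K\subset V\subset M$, with $K$ compact and $V$ open, and fix $D$. There are $C$ and $N$ such that, for every open $U\supset V$, each of the functions $q=p_t(x,y)$, $p_t^U(x,y)$, $p_t(x,U^c,y)$ satisfies
\begin{equation}\label{Eqn:Compare}
|Dq|\leq C\left(\frac nt\right)^N\left(q+2^{-n}\right)
\end{equation}
on $(0,1]\times K\times K$, for all integers $n\geq1$. Moreover, with other constants $C$ and $N$,
\begin{equation}\label{Eqn:Poly}
|Dp_t(x,y)|\leq Ct^{-N}p_t(x,y)\qquad\text{and}\qquad|D\log p_t(x,y)|\leq Ct^{-N}
\end{equation}
on the same set.
\end{theorem}

In particular, any exponential upper bound for $p_t$ passes to all of its derivatives. Under the sector condition, for instance, \eqref{Eqn:L1} holds on every compact \cite{BN}, and hence so does \eqref{Eqn:L2}. We also recover the full strength of the expansion that Ben Arous \cite{BenArous} proved on $\R^m$. Let $\mathcal C$ be the critical set of \cite[Definition 1.3]{NS}; a pair lies outside $\mathcal C$ when it is joined by a unique minimizer, which is strongly normal and not conjugate.

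\begin{corollary}\label{Cor:BenArous}
Let $\K$ be as in Theorem \ref{THM:Local} and disjoint from $\mathcal C$. Then $\K$ has a neighborhood $\cO$ such that
\[
\Sigma_t(x,y)=t^{m/2}e^{d^2(x,y)/4t}p_t(x,y)
\]
extends to a smooth positive function on $[0,\infty)\times\cO$. Hence the Ben Arous expansion, with its remainder, can be differentiated any number of times in $t$, $x$ and $y$.
\end{corollary}

\subsection{Bounds on logarithmic derivatives}

It is natural to ask for the best form of \eqref{Eqn:Poly}. On a compact Riemannian manifold, each spatial derivative of $\log p_t$ costs a factor $d(x,y)/t+1/\sqrt t$, by results of Sheu \cite{Sheu}, Hsu \cite{HsuLogDer} and Stroock-Turetsky \cite{ST}. This was extended to complete manifolds, for two derivatives, in \cite{CLW}. It was extended to incomplete manifolds in \cite{NSRiem}, for conservative drifts and under a localization condition. In the sub-Riemannian case, \cite[Theorem 5.10]{NS} bounds $y$-derivatives on localizable compacts that avoid the diagonal and on which all minimizers are strongly normal.

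The closest result is a recent one of Baudoin and Yang \cite{BY}. They prove Li-Yau inequalities for symmetric Dirichlet forms with a complete metric, including H\"ormander operators on compact manifolds and on Carnot groups. From these they deduce the sharp bound on the horizontal gradient of $\log p_t$, along with estimates for $\partial_t\log p_t$ \cite[Sections 4.3 and 4.4]{BY}.

We say that the drift has \emph{order two} if there are smooth functions $a_i$ and $a_{ij}$ with
\begin{equation}\label{Eqn:OrderTwo}
\cZ_0=\sum_{i=1}^ka_i\cZ_i+\sum_{i,j=1}^ka_{ij}[\cZ_i,\cZ_j].
\end{equation}
This covers $\operatorname{div}_\mu\nabla$ on every sub-Riemannian manifold. It also covers every drift on a Riemannian manifold or on a structure of step two. For a word $I$ in the letters $1,\dots,k$, let $\cZ^I$ be the corresponding product of the $\cZ_i$, and let $|I|$ be its length.

\begin{theorem}\label{THM:Sharp}
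Suppose that the drift has order two, and let $K\subset M$ be any compact. For all $l$, $I$ and $J$ with $w=2l+|I|+|J|\geq1$, there is $C$ such that
\[
\frac{\left|\partial_t^l\cZ_x^I\cZ_y^Jp_t(x,y)\right|}{p_t(x,y)}+\left|\partial_t^l\cZ_x^I\cZ_y^J\log p_t(x,y)\right|\leq C\left(\frac{d(x,y)}t+\frac1{\sqrt t}\right)^w
\]
on $(0,1]\times K\times K$.
\end{theorem}

In the settings of \cite{BY}, the gradient bound is theirs, and their estimates could be combined with interior regularity to reach higher orders. What is new in Theorem \ref{THM:Sharp} is that it requires no symmetry, completeness, or uniform geometry. It needs no localization condition either, so it applies even where \eqref{Eqn:L1} is false. In the Riemannian case, it settles the question about $x$-derivatives for non-conservative drifts raised in \cite{NSRiem}. The powers of $t$ are already attained on the circle \cite{NSRiem}.

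One would like Theorem \ref{THM:Sharp} for every sub-Laplacian, but that is false. Let $\D_x^2$ be the span at $x$ of the $\cZ_i$ and the $[\cZ_i,\cZ_j]$, for $i,j\geq1$.

\begin{theorem}\label{THM:Drift}
\begin{enumerate}
\item[(a)] If $\cZ_0(x)\notin\D_x^2$, then $t\,\partial_t\log p_t(x,x)$ is unbounded as $t\searrow0$. Consequently, if $\dim\D_x^2$ is constant, the bounds of Theorem \ref{THM:Sharp} hold on all compacts if and only if the drift has order two.
\item[(b)] For every $A>0$, there are a sub-Laplacian with polynomial coefficients on a Euclidean space, inducing a complete metric, and a compact $\K$ disjoint from the diagonal, such that
\[
\sup_{(x,y)\in\K}\left|\cZ_{1,x}\log p_t(x,y)\right|\geq t^{-A}\qquad\text{for all small }t.
\]
\end{enumerate}
\end{theorem}

So the exponent in \eqref{Eqn:Poly} must depend on the operator, even for one horizontal derivative. We leave two points open. When $\dim\D_x^2$ varies, there is a gap between \eqref{Eqn:OrderTwo} and the pointwise condition in (a). Also, Theorem \ref{THM:Sharp} bounds non-horizontal derivatives by writing them in terms of brackets, and the resulting exponents need not be optimal off the diagonal; those of \cite{NS} are better where they apply.

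Both upper bounds come from local estimates for non-negative solutions of the heat equation, in the spirit of Hamilton \cite{Hamilton} and Souplet-Zhang \cite{SZ}. They apply to mixed derivatives because $p_t(x,y)$ solves a heat equation on $M\times M$. Section \ref{Sect:Solutions} gives the estimate for arbitrary drifts, and Section \ref{Sect:Local} applies it to localization. Sections \ref{Sect:Sharp} and \ref{Sect:Drift} prove Theorems \ref{THM:Sharp} and \ref{THM:Drift}.

\section{Derivatives of non-negative solutions}\label{Sect:Solutions}

\subsection{Background results}

We need to allow a smooth potential, since the formal adjoint $\Delta^*$ is a sub-Laplacian plus a potential. Its drift is $-\cZ_0+2\sum_{i\geq1}(\operatorname{div}_\mu\cZ_i)\cZ_i$. A potential can be removed by the standard device of adding a variable. If $\partial_tu=(\Delta+v)u$, then $e^\omega u$ solves the heat equation on $M\times\R$ for the sub-Laplacian
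\begin{equation}\label{Eqn:Lift}
\Delta+\partial_\omega^2+(v-1)\partial_\omega .
\end{equation}
Taking adjoints, taking products and passing to \eqref{Eqn:Lift} all preserve \eqref{Eqn:OrderTwo}.

Call a family of sub-Laplacians on an open subset of $\R^m$, with $k$ fixed, \emph{uniform} if two conditions hold with constants common to the family. First, $\cZ_0,\dots,\cZ_k$ and their derivatives of each order are bounded. Second, there are $j$ and $c>0$ such that $\sum_W\langle W(x),\xi\rangle^2\geq c|\xi|^2$ for all $x$ and $\xi$, where $W$ runs over the brackets of $\cZ_1,\dots,\cZ_k$ of length at most $j$.

\begin{theorem}[Kusuoka-Stroock {\cite[Section 3]{KS}}]\label{THM:KS}
For a uniform family on $\R^m$, the transition densities $\pi_s$ with respect to Lebesgue measure are smooth. For all multi-indices $\alpha$ and $\beta$ there are $C,N,c>0$, common to the family, such that
\[
|\partial_x^\alpha\partial_y^\beta\pi_s(x,y)|\leq Cs^{-N}e^{-c|x-y|^2/s},\qquad0<s\leq1 .
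\]
\end{theorem}

We will repeatedly use the exponential inequality for a continuous local martingale $Y$ started at $0$:
\begin{equation}\label{Eqn:Bernstein}
\Prob\Big(\sup_{s\leq t}|Y_s|\geq a,\ \langle Y\rangle_t\leq v\Big)\leq2e^{-a^2/2v}.
\end{equation}
For an operator as in Theorem \ref{THM:KS}, let $P_s$ be the semigroup, $X_s$ the stochastic flow started from $x$, and $J_s=\partial X_s/\partial x$. Then $\nabla P_sf(x)=\E[J_s^{\mathsf T}\nabla f(X_s)]$ for $f\in C_b^1$; in this section $\nabla$ is the Euclidean gradient. For $0<s,\eta\leq1$,
\begin{equation}\label{Eqn:Flow}
\begin{gathered}
\E|X_s-x|^2+\E|J_s-\mathrm{Id}|^2\leq Cs,\\
\Prob\Big(\sup_{s'\leq s}|X_{s'}-x|\geq\eta\Big)+\Prob(|J_s-\mathrm{Id}|\geq\eta)\leq Ce^{-c\eta^2/s}.
\end{gathered}
\end{equation}
The second line follows from \eqref{Eqn:Bernstein}, because the It\^o equations for $X$ and $J$ have bounded coefficients until $|J-\mathrm{Id}|$ reaches $1$.

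\subsection{A gradient bound on $\R^m$}

Fix an operator as in Theorem \ref{THM:KS}. We split off a regular part of the transition density, as in Doeblin's argument, and integrate by parts against that part only. The resulting inequality resembles the gradient bounds of Hairer and Mattingly \cite{HM}, but it is pointwise in $f$.

\begin{lemma}\label{Lem:Step}
There are $s_0,c,C,N>0$ with the following property. Let $s\leq s_0$, $0<\eta\leq1$ and $\Lambda,\delta\geq0$. If $f\in C^1_b$ satisfies $0\leq f\leq1$ and $|\nabla f|\leq\Lambda f+\delta$, then
\[
|\nabla P_sf|\leq\left((1+\eta)\Lambda+Cs^{-N}\right)P_sf+\frac\delta2+C\Lambda e^{-c\eta^2/s}.
\]
\end{lemma}

\begin{proof}
Fix $x$ and write $\pi=\pi_s(x,\cdot)$. Let $1/\kappa$ be eight times the volume of the Euclidean unit ball, and put $\chi=(\pi-\kappa)_+$. By Theorem \ref{THM:KS}, $\chi$ is Lipschitz with compact support, and
\[
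|\nabla\chi|\leq Cs^{-N}\mathbf 1_{\{\pi>\kappa\}}\leq C\kappa^{-1}s^{-N}\pi\quad\text{almost everywhere}.
\]
Also $0\leq\chi\leq\pi$ and $\int(\pi-\chi)\leq\frac18+\Prob(|X_s-x|\geq1)$. Choose $s_0$ so that this is at most $\frac14$ and so that $\E|J_s-\mathrm{Id}|\leq\frac14$. Now write
\[
\nabla P_sf(x)=\int\chi\nabla f+\int(\pi-\chi)\nabla f+\E\left[(J_s-\mathrm{Id})^{\mathsf T}\nabla f(X_s)\right].
\]
After an integration by parts, the first term is bounded by $Cs^{-N}P_sf(x)$. The second is bounded by $\Lambda P_sf(x)+\delta/4$. The third is bounded by
\[
\eta\Lambda P_sf(x)+\Lambda\,\E\left[|J_s-\mathrm{Id}|\,;\,|J_s-\mathrm{Id}|>\eta\right]+\delta/4 .
\]
The Cauchy-Schwarz inequality and \eqref{Eqn:Flow} bound the remaining expectation.
\end{proof}

\begin{lemma}\label{Lem:Global}
There is $\eps_0\in(0,1]$ such that, for each multi-index $\alpha$ and suitable $C$ and $N$,
\[
|\partial^\alpha P_Tf|\leq C(n/T)^N\left(P_Tf+2^{-n}\right)
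\]
for all integers $n\geq1$, all $0<T\leq\eps_0n^{-2}$ and all Borel $f$ with $0\leq f\leq1$.
\end{lemma}

\begin{proof}
We start with the gradient. Put $s=T/(n+1)$ and $\eta=1/n$. If $\eps_0$ is small, then $s\leq s_0$ and $c\eta^2/s\geq n$. Let $f_j=P_{(j+1)s}f$. Theorem \ref{THM:KS} and Lemma \ref{Lem:Step} give $|\nabla f_j|\leq\Lambda_jf_j+\delta_j$, where $\Lambda_0=0$, $\delta_0=Cs^{-N}$, and
\[
\Lambda_{j+1}=(1+1/n)\Lambda_j+Cs^{-N},\qquad\delta_{j+1}=\delta_j/2+C\Lambda_je^{-n}.
\]
Hence $\Lambda_j\leq Cns^{-N}$ for $j\leq n$, and $\delta_n\leq Cns^{-N}2^{-n}$. Since $f_n=P_Tf$, this is the claim for $|\alpha|=1$.

For higher derivatives, take $\Lambda=C(n/T)^N$ large enough that $\sigma=\Lambda^{-2}\leq T/2$ and that $g=P_{T-\sigma}f+2^{-n}$ satisfies $|\nabla\log g|\leq\Lambda$. Theorem \ref{THM:KS} gives, for $\alpha\neq0$,
\[
|\partial^\alpha P_Tf(x)|=|\partial^\alpha P_\sigma g(x)|\leq C\sigma^{-N}g(x)\int e^{-c|x-y|^2/\sigma+\Lambda|x-y|}\diff y\leq C\sigma^{-N}g(x).
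\]
On the other hand, by Jensen's inequality and \eqref{Eqn:Flow},
\[
P_Tf(x)+2^{-n}=P_\sigma g(x)\geq g(x)e^{-\Lambda\E|X_\sigma-x|}\geq c\,g(x).\qedhere
\]
\end{proof}

\subsection{Local estimates}

\begin{proposition}\label{Prop:Local}
Let $L$ be a sub-Laplacian plus a smooth potential. Let $K\subset V\subset M$, with $K$ compact and $V$ open, and fix $\partial_t^lZ^\alpha$. There are $C$ and $N$ with the following property. Let $0<T\leq1$, let $u$ be a smooth solution of $\partial_tu=Lu$ on $[t-T,t]\times V$, and put $\|u\|=\sup_s\int_V|u(s,\cdot)|\diff\mu$. Then, for $x\in K$,
\begin{equation}\label{Eqn:Interior}
|\partial_t^lZ^\alpha u(t,x)|\leq CT^{-N}\|u\| .
\end{equation}
If $u\geq0$, then for all integers $n\geq1$,
\begin{equation}\label{Eqn:Positive}
|\partial_t^lZ^\alpha u(t,x)|\leq C(n/T)^N\left(u(t,x)+2^{-n}\|u\|\right).
\end{equation}
If $V\subset\R^m$, the constants can be taken common to a uniform family, with potentials bounded in every $C^j$.
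\end{proposition}

\begin{proof}
By \eqref{Eqn:Lift} we may assume that $L=\Delta$, and by the equation we may assume that $l=0$. By compactness, it is enough to treat $x\in B_1$, where $B_1\subset B_2\subset B_3\subset B_4$ are concentric coordinate balls, of the indicated radii, relatively compact in $V$. Take $\phi\in C_c^\infty(B_4;[0,1])$ equal to $1$ on $B_3$. As in \cite{NS}, extend $\Delta$ from $B_3$ to $\R^m$ by
\[
\sum_{i=1}^k(\phi\cZ_i)^2+\phi\cZ_0+\sum_{j=1}^m\left((1-\phi)\partial_j\right)^2 .
\]
Where $\phi\geq1/2$, the brackets of the $\cZ_i$ are combinations of those of the $\phi\cZ_i$ with bounded coefficients. Elsewhere the added fields span. So Theorem \ref{THM:KS} applies to the extension, uniformly over a uniform family.

Take $\zeta\in C_c^\infty(B_3;[0,1])$ equal to $1$ on $B_2$. For $0<\tau\leq T$, Duhamel's formula for $\zeta u$ gives, on $B_1$,
\[
u(t)=P_\tau f-R,\qquad f=\zeta u(t-\tau),\qquad R=\int_0^\tau P_s\big([\Delta,\zeta]u(t-s)\big)\diff s .
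\]
The commutator is a first-order operator with coefficients supported in $B_3\setminus B_2$. Integrating by parts and using Theorem \ref{THM:KS}, we find for every $\alpha$ that
\[
|\partial^\alpha R|\leq C\|u\|\int_0^\tau s^{-N}e^{-c/s}\diff s\leq Ce^{-c/2\tau}\|u\|\qquad\text{on }B_1 .
\]
Since $|\partial^\alpha P_\tau f|\leq C\tau^{-N}\|u\|$, the choice $\tau=T$ gives \eqref{Eqn:Interior}.

Now let $u\geq0$ and take $\tau=\min(T,\eps_0n^{-2})$. Then $1/\tau\leq Cn^2/T$ and $e^{-c/2\tau}\leq C2^{-n}$. We have $0\leq P_{\tau/2}f\leq C\tau^{-N}\|u\|$. Applying Lemma \ref{Lem:Global} at time $\tau/2$ to a multiple of this function gives
\[
|\partial^\alpha P_\tau f|\leq C(n/T)^N\left(P_\tau f+2^{-n}\|u\|\right).
\]
Substituting $P_\tau f=u(t)+R$ yields \eqref{Eqn:Positive}.
\end{proof}

\section{Localization of heat kernel derivatives}\label{Sect:Local}

\subsection{Bounds for the heat kernel itself}

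We use the following form of L\'eandre's theorem \cite{LeandreMaj,LeandreMin,HsuIncomplete}, stated in \cite[Theorem 2.2]{NS}: the limit \eqref{Eqn:L1} holds uniformly on any compact that satisfies the strong condition. The lower bound extends to all compacts by the usual chaining argument.

\begin{lemma}\label{Lem:Lower}
We have $\liminf_{t\searrow0}4t\log p_t(x,y)\geq-d^2(x,y)$, uniformly on every compact subset of $M\times M$. Moreover, $p_t(x,y)>0$ for all $t>0$, $x$ and $y$.
\end{lemma}

\begin{proof}
Fix $(x_0,y_0)$ and $\eta>0$. Join the two points by a curve of length $\ell\leq d(x_0,y_0)+\eta$, and let $z_0=x_0,z_1,\dots,z_j=y_0$ divide it into pieces of equal length. For $j$ large, and then $r\leq\eta/j$ small, the sets $\overline{B(z_{i-1},r)}\times\overline{B(z_i,r)}$ are compact and satisfy the strong condition. Restricting the Chapman-Kolmogorov integral, with time steps $t/j$, to the balls $B(z_i,r)$ gives
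\[
p_t(x,y)\geq c\exp\left(-\frac{(\ell+2jr)^2+o(1)}{4t}\right)\qquad\text{on }B(x_0,r)\times B(y_0,r).
\]
A finite cover gives the first claim. In particular $p_t>0$ on any compact for small $t$, and positivity for all $t$ follows from Chapman-Kolmogorov.
\end{proof}

For a compact $K$ and a non-empty closed set $A$, let $d_K(x,y)$ be the infimum of $\ell_K$ over horizontal curves from $x$ to $y$, and let
\[
d_K(x,A,y)=\inf_{z\in A}\left(d_K(x,z)+d_K(z,y)\right).
\]
These functions are $1$-Lipschitz in each variable for $d$. By Chow's theorem, $d_K(x,\cdot)$ is constant on each component of $M\setminus K$.

\begin{lemma}\label{Lem:Smooth}
Let $\psi$ be $1$-Lipschitz and locally constant outside a compact $K$, and let $\eta>0$. There is a smooth $\tilde\psi$, locally constant outside a compact set, with $|\tilde\psi-\psi|\leq\eta$ and $\sum_{i\geq1}(\cZ_i\tilde\psi)^2\leq1+\eta$.
\end{lemma}

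\begin{proof}
The distributional derivatives satisfy $\sum_{i\geq1}(\cZ_i\psi)^2\leq1$ almost everywhere \cite{GN}. Take a finite partition of unity $\phi_0,\phi_1,\dots$, with $\phi_0$ vanishing near $K$ and the other $\phi_j$ compactly supported in charts. Let $\tilde\psi=\phi_0\psi+\sum_{j\geq1}\phi_j\,(\psi*\rho_r)$, with mollification at scale $r$ in the $j$th chart. Since $\psi$ is continuous, both $\psi*\rho_r-\psi$ and the Friedrichs commutator $\cZ_i(\psi*\rho_r)-(\cZ_i\psi)*\rho_r$ tend to zero locally uniformly. As $\sum_{j\geq0}\cZ_i\phi_j=0$, the vector $(\cZ_i\tilde\psi)_{i\geq1}$ is, up to $o(1)$, an average of vectors of norm at most one.
\end{proof}

The next bound holds for every drift. We interpret $p_t(x,M,y)$ as $p_t(x,y)$.

\begin{proposition}\label{Prop:Upper}
Let $K\subset M$ and $\K\subset M\times M$ be compact. Let $A$ be either $M$ or a non-empty closed set with $\K\subset A^c\times A^c$. Then, uniformly on $\K$,
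\[
\limsup_{t\searrow0}4t\log p_t(x,A,y)\leq-d_K(x,A,y)^2 .
\]
\end{proposition}

\begin{proof}
Fix $(x_0,y_0)\in\K$ and a small $\eta>0$, and put $\varrho=d_K(x_0,A,y_0)$. Let $\psi_1$ and $\psi_2$ be the approximations given by Lemma \ref{Lem:Smooth} to $d_K(x_0,\cdot)$ and $-d_K(\cdot,y_0)$. Their differentials have compact support, so $\Delta\psi_1$ and $\Delta\psi_2$ are bounded. Start the diffusion at $x\in B(x_0,\eta)$, let $\tau$ be the hitting time of $A$, and consider, up to explosion,
\[
Y_s=\psi_1(X_{s\wedge\tau})-\psi_1(x)+\psi_2(X_s)-\psi_2(X_{s\wedge\tau}).
\]
This is the sum of a term bounded by $Cs$ and a martingale with bracket at most $2(1+\eta)s$. If $\tau\leq s$ and $X_s\in B(y_0,2\eta)$, then $Y_s\geq\varrho-7\eta$. So \eqref{Eqn:Bernstein} gives
\[
\sup_{s\leq t}\int_{B(y_0,2\eta)}p_s(x,A,y)\diff\mu(y)\leq2\exp\left(-\frac{(\varrho-7\eta-Ct)_+^2}{4(1+\eta)t}\right).
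\]
As a function of $(s,y)$, $p_s(x,A,y)$ solves the heat equation for $\Delta^*$ on $B(y_0,2\eta)$. By \eqref{Eqn:Interior} with $T=t/2$, the same bound, multiplied by $Ct^{-N}$, holds for $p_t(x,A,y)$ on $B(x_0,\eta)\times B(y_0,\eta)$. On this set, $d_K(x,A,y)$ is within $2\eta$ of $\varrho$. Now cover $\K$ by finitely many such sets, and let $\eta\to0$.
\end{proof}

\subsection{Localized asymptotics}

\begin{proof}[Proof of Theorem \ref{THM:Compare}]
We may assume that $V$ is relatively compact. Each $q$ is smooth, satisfies $0\leq q\leq p$, and solves both Kolmogorov equations on $V\times V$. Therefore
\begin{equation}\label{Eqn:Product}
u(s,x,y)=q_{2s}(x,y)\qquad\text{solves}\qquad\partial_su=(\Delta_x+\Delta_y^*)u .
\end{equation}
This operator is a sub-Laplacian plus a potential on $M\times M$, and $\int_{V\times V}u(s,\cdot)\leq\mu(V)$. Thus \eqref{Eqn:Positive}, on the time interval $[t/4,t/2]$, gives \eqref{Eqn:Compare}.

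By Lemma \ref{Lem:Lower}, $p_t\geq e^{-C/t}$ on $(0,1]\times K\times K$. Taking $n=\lceil2C/t\rceil$ gives the first bound in \eqref{Eqn:Poly}. The second follows because $|\log p_t|\leq C/t$ and each derivative of $\log p_t$ is a polynomial in ratios $D'p_t/p_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:Local}, direct part]
We first treat the case where $D$ is the identity. Under the weak condition, this is \cite[Theorem 1.2]{NS}, where it is deduced from \cite{BN}. So assume the escape condition. The functions $e_K$ increase with $K$, and each is either Lipschitz or identically infinite. By compactness, there are a single $K$ and $\eps>0$ with $\K\subset K\times K$ and
\begin{equation}\label{Eqn:Gap}
e_K\geq d+\eps\qquad\text{on }\K .
\end{equation}
A curve contained in $K$ has $\ell_K$ equal to its length, so $d_K=d$ on $\K$. Then \eqref{Eqn:L1} follows from Lemma \ref{Lem:Lower} and Proposition \ref{Prop:Upper} with $A=M$. Let $U$ be a relatively compact open set containing $K$. If $U=M$, then \eqref{Eqn:L3} is trivial. Otherwise $d_K(x,U^c,y)\geq e_K(x,y)$, and Proposition \ref{Prop:Upper} gives \eqref{Eqn:L3} with $\delta=\eps^2$.

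For general $D$, put $\Theta=\max_\K d^2+\delta$ and apply \eqref{Eqn:Compare} with $V=U$ and $n=\lceil\Theta/t\rceil$. This gives $|Dq|\leq Ct^{-2N}(q+e^{-\Theta/4t})$, from which \eqref{Eqn:L2} and \eqref{Eqn:L3} follow.
\end{proof}

\subsection{Necessity of the escape condition}

As in the examples of \cite{Azencott,HsuIncomplete}, the idea is to make travel near infinity cheap. Here we must do this on an arbitrary manifold. Fix $x$ and $y$ with $e(x,y)\leq d(x,y)$, and abbreviate $d=d(x,y)$.

\begin{lemma}\label{Lem:Conveyor}
Let $K$ be a compact set containing $x$ and $y$, and let $\eta>0$. There are a curve $\gamma:[0,1]\to M$ from $x$ to $y$, not contained in the interior of $K$, a smooth horizontal vector field $b$ with compact support in $M\setminus K$, and $h\in L^2([0,1];\R^k)$ such that
\[
\dot\gamma=b(\gamma)+\sum_{i=1}^kh_i\cZ_i(\gamma),\qquad\int_0^1|h|^2\leq d^2+\eta .
\]
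\end{lemma}

\begin{proof}
Let $\eta'>0$ be small. By assumption, there is a horizontal curve from $x$ to $y$ through a point $z\notin K$ with $\ell_K\leq d+\eta'$. Replace each of its two halves by a shortest curve with the same endpoints that stays in the image of that half. The new halves are injective. This does not increase $\ell_K$, because $\ell_K$ is at least the one-dimensional Hausdorff measure of the part of the image in $K$, with equality for injective curves.

Let $z'$ be the first point of the first half that lies on the second half and is not interior to $K$. Follow the first half up to $z'$, and the second half from $z'$ on. The resulting curve $\gamma$ leaves the interior of $K$, and it visits each point of $M\setminus K$ at most once.

Run $\gamma$ at speed $d+2\eta'$ inside $K$, which takes time less than $1$. Run it outside $K$ at a constant speed large enough to arrive before time $1$, and then wait at $y$. The control $\hat h$ is bounded, and $\int_{\{\gamma\in K\}}|\hat h|^2\leq(d+2\eta')^2$. On $\{\gamma\notin K\}$, injectivity makes $\hat h$ a Borel function of the position. Since $C_c^\infty(M\setminus K)$ is dense in $L^2$ of any finite Borel measure on $M\setminus K$, there is $g\in C_c^\infty(M\setminus K;\R^k)$ with $\int_{\{\gamma\notin K\}}|\hat h-g\circ\gamma|^2\leq\eta'$. Take $b=\sum g_i\cZ_i$ and $h=\hat h-g\circ\gamma$.
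\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:Local}, converse part]
We choose inductively increasing compacts $K_n\ni x,y$ whose interiors exhaust $M$, fields $b_n$, and times $t_n\leq1/n$. Given $K_n$, let $\gamma_n$ and $b_n$ come from Lemma \ref{Lem:Conveyor} with $\eta=1/n$. Choose $r_n\leq1/n$ so that the closed $r_n$-neighborhood $T_n$ of $\gamma_n$ is compact. For $t>0$, consider the diffusion started at $x$ and generated by $\Delta+\sum_{i<n}b_i/t_i+b_n/t$, and the event
\[
E_n(t)=\{d(X_{ts},\gamma_n(s))<r_n\text{ for all }s\in[0,1]\}.
\]
On $T_n$, the process $s\mapsto X_{ts}$ has noise $\sqrt{2t}\sum\cZ_i\circ\mathrm dW^i$ and drift $b_n+O(t)$. The Freidlin-Wentzell lower bound, which follows from Girsanov's theorem and needs no ellipticity \cite[Section 5.6]{DZ}, gives
\[
\liminf_{t\searrow0}4t\log\Prob(E_n(t))\geq-(d^2+1/n).
\]
Choose $t_n$ with $4t_n\log\Prob(E_n(t_n))\geq-(d^2+2/n)$. Then choose $K_{n+1}$ to contain $T_n$ and the support of $b_n$.

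The sum $b=\sum b_n/t_n$ is locally finite. Its terms after the $n$th vanish on $T_n$, so the bound on $\Prob(E_n(t_n))$ holds for the diffusion generated by $\Delta+b$. Let $\tilde p$ be its heat kernel, let $U\ni x,y$ be open and relatively compact, and let $\theta>0$. For large $n$, every path in $E_n(t_n)$ leaves $U$. By the Markov property and Lemma \ref{Lem:Lower},
\[
\tilde p_{(1+\theta)t_n}(x,U^c,y)\geq\Prob(E_n(t_n))\inf_{z\in B(y,1/n)}\tilde p_{\theta t_n}(z,y)\geq\exp\left(-\frac{d^2+o(1)}{4t_n}\right).
\]
Hence $\limsup_{t\searrow0}4t\log\tilde p_t(x,U^c,y)\geq-(1+\theta)d^2$. Since $\theta$ is arbitrary, \eqref{Eqn:L3} fails for every $\delta>0$.
\end{proof}

\subsection{The Ben Arous expansion}

\begin{proof}[Proof of Corollary \ref{Cor:BenArous}]
Suppose first that $\K$ satisfies the strong or the weak condition. By \cite[Theorem 1.4 and Lemma 5.2]{NS}, $\K$ has a neighborhood $\cO$ on which $d^2$ is smooth and, for every $j$,
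\begin{equation}\label{Eqn:Expansion}
\Sigma_t=\sum_{i=0}^jc_it^i+O(t^{j+1})\quad\text{locally uniformly},
\end{equation}
where the $c_i$ are smooth and $c_0>0$.

The same holds under the escape condition. Take $K$ and $U$ as in the proof of Theorem \ref{THM:Local}; after halving $\eps$, \eqref{Eqn:Gap} holds near $\K$. Let $\phi:M\to(0,1]$ be smooth, equal to $1$ near $\overline U$, and so small at infinity that $\phi\Delta$ induces a complete metric. This change affects neither $\ell_K$ nor $p^U$. By \eqref{Eqn:Gap}, pairs near $\K$ have the same distance and the same minimizers for both operators. By Proposition \ref{Prop:Upper}, the two heat kernels differ there by $O(e^{-(d^2+c)/4t})$. So \eqref{Eqn:Expansion} carries over from $\phi\Delta$ to $\Delta$.

It remains to differentiate \eqref{Eqn:Expansion}, which we do by the classical interpolation argument. By Borel's lemma, there is a smooth $S$ on $\R\times\cO$ with Taylor series $\sum c_it^i$. Then $R=\Sigma-S$ is $O(t^\infty)$, locally uniformly. By \eqref{Eqn:Poly} and \eqref{Eqn:Expansion}, each derivative of $R$ is $O(t^{-N})$ for some $N$. For a coordinate derivative $\partial$ in $(t,x,y)$, Taylor's formula gives
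\[
|\partial R|\leq2h^{-1}\sup|R|+h\sup|\partial^2R| ,
\]
with the suprema taken over a forward segment of length $h$. Taking $h=t^j$ with $j$ arbitrarily large shows that $\partial R=O(t^\infty)$. By induction, this holds for all derivatives of $R$, so $R$ extends smoothly by zero to $t=0$.
\end{proof}

\section{Sheu-Hsu-Stroock-Turetsky type bounds}\label{Sect:Sharp}

In this section, $L$ is a sub-Laplacian with drift of order two, plus a smooth potential, and a solution means a smooth solution of $\partial_tu=Lu$. We write $Q_r(t,x)=(t-r^2,t]\times B(x,r)$.

\subsection{Scale-invariant estimates}

We use the scaling maps of Nagel, Stein and Wainger \cite{NSW}, in the form given in \cite[Section 7]{SS}. Let $B_a$ denote the Euclidean ball of radius $a$. For a compact $K$, there are $r_0>0$ and $\xi\in(0,1/2]$ and, for $x\in K$ and $r\leq r_0$, smooth embeddings $\Phi=\Phi_{x,r}:B_1\to M$ with
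\[
\Phi(0)=x,\qquad B(x,\xi r)\subset\Phi(B_{1/2}),\qquad\Phi(B_1)\subset B(x,r).
\]
The fields $Y_i=\Phi^*(r\cZ_i)$, $i\geq1$, are bounded in every $C^j$ and bracket-generating, both uniformly in $x$ and $r$.

Estimates like the following are well known; see \cite{CCR} for the Harnack inequality. We include a proof in order to cover our class of drifts.

\begin{lemma}\label{Lem:Scale}
Let $K$ be compact. There are $r_0>0$, $\xi\in(0,1/2]$, $H\geq1$ and constants $C_{l,I}$ such that, for $x\in K$ and $r\leq r_0$, every solution $v$ on $Q_r(t,x)$ satisfies
\begin{equation}\label{Eqn:ScaleInt}
|\partial_t^l\cZ^Iv(t,x)|\leq C_{l,I}\,r^{-2l-|I|}\sup_{Q_r(t,x)}|v| .
\end{equation}
If $v\geq0$, then also
\begin{equation}\label{Eqn:Harnack}
v(s,z)\leq Hv(t,x)\qquad\text{for }s\in[t-r^2/2,\,t-r^2/4],\ z\in B(x,\xi r).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Eqn:Lift}, we may assume that there is no potential. Then \eqref{Eqn:OrderTwo} gives
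\[
\Phi^*(r^2L)=\sum Y_i^2+\sum r(a_i\circ\Phi)Y_i+\sum(a_{ij}\circ\Phi)[Y_i,Y_j].
\]
For smooth $a$, we have $Y^I(a\circ\Phi)=r^{|I|}(\cZ^Ia)\circ\Phi$. The coordinate fields are uniformly smooth combinations of brackets of the $Y_i$, so $a\circ\Phi$ is uniformly bounded in every $C^j$. The rescaled operators therefore form a uniform family on $B_1$, and \eqref{Eqn:ScaleInt} follows from \eqref{Eqn:Interior}.

Let $\pi_s$ be the Lebesgue density of the rescaled diffusion, started at $0$ and killed on leaving $B=B_{7/8}$. We claim that $\pi_s(z)\geq c>0$ on $[1/4,3/4]\times\overline{B_{3/4}}$, uniformly over the family. If not, there is a sequence of operators with $\pi^j_{s_j}(z_j)\to0$ and $(s_j,z_j)\to(s,z)$. Passing to a subsequence, the coefficients converge in $C^\infty_{\mathrm{loc}}$ to those of a sub-Laplacian, whose killed density we call $\pi^\infty$. The $\pi^j$ solve the adjoint equations and have mass at most one. By \eqref{Eqn:Interior}, a further subsequence converges locally uniformly to some $\pi$, and $\pi_s(z)=0$. The diffusions converge in law while they remain near $\overline B$, and staying in $B$ is an open condition on paths. Hence $\pi\geq\pi^\infty$. But $\pi^\infty>0$, by Lemma \ref{Lem:Lower} on the manifold $B$. This proves the claim.

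The rescaled solution is defined on $(-1,0]\times B_1$. If it is non-negative, then for $s\in[1/4,3/4]$, It\^o's formula gives
\[
v(0,0)\geq\int_B\pi_s(z)v(-s,z)\diff z\geq c\int_{B_{3/4}}v(-s,z)\diff z .
\]
Now \eqref{Eqn:Interior}, with $T=1/4$, bounds $v$ by $Cv(0,0)$ on $[-1/2,-1/4]\times B_{1/2}$.
\end{proof}

\subsection{The time derivative}

As in \cite{BY}, the Harnack inequality takes the place of a curvature bound. We use it through the following contraction property, which rests on the fact that $\partial_tu$ is a solution whenever $u$ is.

\begin{lemma}\label{Lem:Contract}
Suppose that $L$ has no potential, and let $x$, $r$ and $H$ be as in Lemma \ref{Lem:Scale}. Put $\Lambda=10r^{-2}$ and $\theta=1-1/(8H)$. Let $S>0$, and let $u>0$ be a solution with $|\partial_tu|\leq\Lambda u+S\sqrt u$ on $Q_r(t,x)$. Then $|\partial_tu|\leq\Lambda u+\theta S\sqrt u$ at $(t,x)$.
\end{lemma}

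\begin{proof}
Multiplying $u$ and $S^2$ by the same constant, we may assume that $u(t,x)=1$. Suppose that $\pm\partial_tu(t,x)>\Lambda+\theta S$ for one choice of sign. The function
\[
v=\Lambda u+\frac S2(u+1)\mp\partial_tu
\]
is a solution. It satisfies $v\geq\frac S2(\sqrt u-1)^2\geq0$ on $Q_r(t,x)$, and $v(t,x)<S/(8H)$. By \eqref{Eqn:Harnack}, $v(s,x)<S/8$ for $s\in[t-r^2/2,t-r^2/4]$. At these points, it follows both that $1/4<u<9/4$ and that $\pm\partial_tu>\Lambda u$. By the first fact, $\log u(s,x)$ varies by less than $\log9$ over this interval. By the second, it varies by more than $\Lambda r^2/4=5/2$. This is a contradiction.
\end{proof}

\begin{proposition}\label{Prop:SharpLocal}
Let $K$ be compact. There are $r_1>0$, $\theta\in(0,1)$ and constants $C_{l,I}$ with the following property. Let $x\in K$, $n\geq1$ and $(n+2)r\leq r_1$. If $u$ is a solution with $0\leq u\leq\cM$ on $(t-(n+2)r^2,t]\times B(x,(n+2)r)$, then
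\[
|\partial_t^l\cZ^Iu(t,x)|\leq C_{l,I}\,r^{-2l-|I|}\left(u(t,x)+\theta^n\cM\right).
\]
\end{proposition}

\begin{proof}
Again we may assume that there is no potential, and that $\cM>0$. Take the constants of Lemmas \ref{Lem:Scale} and \ref{Lem:Contract} for a compact neighborhood of $K$. Let $r_1\leq r_0$ be small enough that this neighborhood contains every $B(x,r_1)$. Write $Q^j=(t-jr^2,t]\times B(x,jr)$, so that $Q_r(s,z)\subset Q^{j+1}$ whenever $(s,z)\in Q^j$.

Put $\delta=\theta^n\cM$ and $w=u+\delta$. By \eqref{Eqn:ScaleInt}, we have $|\partial_tw|\leq Cr^{-2}\cM\leq S\sqrt w$ on $Q^{n+1}$, where $S=Cr^{-2}\cM/\sqrt\delta$. Applying Lemma \ref{Lem:Contract} $n$ times gives
\[
|\partial_tw|\leq\Lambda w+\theta^nS\sqrt w=\Lambda w+Cr^{-2}\sqrt{\delta w}\leq Cr^{-2}w\qquad\text{on }Q^1 .
\]
For $(s,z)\in Q_{\xi r}(t,x)$, integrating in time and then using \eqref{Eqn:Harnack} gives
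\[
w(s,z)\leq Cw(t-r^2/4,z)\leq CHw(t,x).
\]
Now apply \eqref{Eqn:ScaleInt} to $u$ on $Q_{\xi r}(t,x)$.
\end{proof}

\subsection{Application to the heat kernel}

\begin{proof}[Proof of Theorem \ref{THM:Sharp}]
By smoothness and positivity, it is enough to consider small $t$. Let $K'$ be a compact neighborhood of $K$, let $x,y\in K$, and put $\rho=d(x,y)+\sqrt t$. Note that $\rho$ is bounded and that $\rho^2/t\geq1$.

\emph{Step 1: Harnack chains.} Any $z,z'\in K'$ are joined, inside a fixed compact set, by a curve of length $\ell\leq Cd(z,z')$. For nearby points an almost minimizing curve will do, and for the others this follows from connectedness and compactness. Let $s\geq t/2$ and $t/2\leq s'-s\leq2t$. Divide the curve into $j$ equal pieces, where $j$ is the least integer exceeding $4+\ell^2/(\xi^2t)$, and put $r^2=2(s'-s)/j$. Then $\ell/j<\xi r$ and $r^2/2<s$. Applying \eqref{Eqn:Harnack} for $\Delta^*$ a total of $j$ times gives
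\begin{equation}\label{Eqn:Chain}
p_s(x',z)\leq e^{C(1+d^2(z,z')/t)}p_{s'}(x',z')\qquad\text{for every }x'\in M .
\end{equation}

\emph{Step 2: comparison with nearby values.} Let $B=B(x,\sqrt t)$. Define $v(s,z)=\int_Bp_s(z,\cdot)\diff\mu$ for $s>0$, and $v=1$ for $s\leq0$. For $z\in B$, this bounded function is continuous in $s$. It is therefore a distributional solution of $\partial_sv=\Delta v$ on $\R\times B$, and it is smooth by H\"ormander's theorem. By \eqref{Eqn:Harnack} on $Q_{\sqrt t}(t/2,x)$, we have $1=v(0,x)\leq Hv(t/2,x)$. So some $z\in B$ has $p_{t/2}(x,z)\geq1/(H\mu(B))$, and \eqref{Eqn:Chain} gives
\[
p_t(x,y)\geq e^{-C\rho^2/t}/\mu(B).
\]
Next, let $s\in[t/2,t]$, $x'\in M$ and $y'\in K'\cap B(y,\rho)$. By \eqref{Eqn:Chain}, $p_s(x',y')\leq e^{C\rho^2/t}p_{2t}(x',z)$ for all $z\in B$. Integrating over $z\in B$ and using the lower bound above, we obtain
\begin{equation}\label{Eqn:Ratio}
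p_s(x',y')\leq e^{C\rho^2/t}/\mu(B)\leq e^{C_1\rho^2/t}p_t(x,y).
\end{equation}

\emph{Step 3: derivatives.} We apply Proposition \ref{Prop:SharpLocal} on $M\times M$ to the solution \eqref{Eqn:Product} with $q=p$, at the point $(t/2,x,y)$. Take $n=\lceil C_2\rho^2/t\rceil$, with $C_2$ so large that $\theta^ne^{C_1\rho^2/t}\leq1$, and take $r=\eps t/\rho$. Then
\[
(n+2)r\leq(C_2+3)\eps\rho\qquad\text{and}\qquad(n+2)r^2\leq(C_2+3)\eps^2t .
\]
For a small $\eps$, independent of $(t,x,y)$, we thus have $(n+2)r\leq r_1$, and \eqref{Eqn:Ratio} holds on the whole cylinder. Hence $\theta^n\cM\leq p_t(x,y)$, and
\[
|\partial_t^l\cZ_x^I\cZ_y^Jp_t(x,y)|\leq C(\rho/t)^wp_t(x,y).
\]
Finally, $\partial_t^l\cZ_x^I\cZ_y^J\log p_t$ is a linear combination of products of ratios $\partial_t^{l'}\cZ_x^{I'}\cZ_y^{J'}p_t/p_t$, and in each product the weights $2l'+|I'|+|J'|$ add up to $w$.
\end{proof}

\section{Drifts of higher order}\label{Sect:Drift}

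\subsection{Failure on the diagonal}

That a drift outside $\D_x^2$ makes $p_t(x,x)$ decay faster than any power of $t$ was discovered by Ben Arous and L\'eandre \cite{BAL}. We give a short proof of the version we need.

\begin{proof}[Proof of Theorem \ref{THM:Drift}(a)]
Use coordinates centered at $x$. Let $f_0$ be a linear function that annihilates $\D_x^2$ and has $\cZ_0f_0(x)=1$. The matrix $G_{ij}=\cZ_i\cZ_jf_0(x)$, $i,j\geq1$, is symmetric, and $\sum_ic_iG_{ij}=0$ whenever $\sum_ic_i\cZ_i(x)=0$. So $G_{ij}=Q(\cZ_i(x),\cZ_j(x))$ for some symmetric bilinear form $Q$. Then $f(z)=f_0(z)-\frac12Q(z,z)$ satisfies
\[
f(x)=\cZ_if(x)=\cZ_i\cZ_jf(x)=0\quad(i,j\geq1),\qquad\Delta f(x)=1 .
\]

Start the diffusion at $x$, with $t$ small. We apply \eqref{Eqn:Bernstein} three times, each time discarding an event of probability at most $C\exp(-ct^{-1/4})$. First, $X_s$ stays in the coordinate ball of radius $t^{3/8}$ up to time $t$. On this ball, $|\cZ_j\cZ_if|\leq Ct^{3/8}$ and $\Delta f\geq3/4$. Second, the martingale part of $\cZ_if(X_s)$ then has bracket at most $Ct^{7/4}$, so $|\cZ_if(X_s)|\leq2t^{3/4}$ up to time $t$. Third, the martingale part of $f(X_s)$ then has bracket at most $Ct^{5/2}$, so it is at most $t/4$ in absolute value. Outside the discarded events, $f(X_t)\geq t/2$.

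By \eqref{Eqn:Poly}, there is $N\geq2$ such that $p_t(x,\cdot)\geq p_t(x,x)/2$ on the coordinate ball of radius $ct^N$. On that ball, $|f|<t/2$. Therefore
\[
p_t(x,x)\leq Ct^{-Nm}\exp(-ct^{-1/4}).
\]
If $t\,\partial_t\log p_t(x,x)$ were bounded, integration would give $p_t(x,x)\geq ct^C$, a contradiction.

If $\dim\D_x^2$ is constant and $\cZ_0(x)\in\D_x^2$ for all $x$, then local frames and a partition of unity give \eqref{Eqn:OrderTwo}. Together with Theorem \ref{THM:Sharp}, this proves the equivalence.
\end{proof}

\subsection{No universal exponent}

In the following example, the drift accumulates a non-negative function of a Brownian motion, and the noise that could cancel it is very weak. The probability that little accumulates turns out to be extremely sensitive to the starting point.

\begin{proof}[Proof of Theorem \ref{THM:Drift}(b)]
Fix $j$ with $(j+3)/4>A$. For $1\leq n\leq j$, define $m_n=n+\sum_{i<n}(n-1-i)m_i$, and put $\bar m=\sum m_n$. On $\R^j\times\R\times\R$, with coordinates $(u,z,w)$ and Lebesgue measure, let
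\[
\Delta=\sum_{i=1}^j\partial_{u_i}^2+(u_1^\kappa\partial_z)^2+\partial_w^2+f(u)\partial_z,\qquad f(u)=\prod_{i=1}^ju_i^{2m_i},
\]
where the integer $\kappa$ is chosen below and $\cZ_1=\partial_{u_1}$. The metric is complete. Let $\K$ be the set of pairs for which both points have $|u|,|z|\leq1$, the first has $w=0$, and the second has $w=1$.

For large $\lambda$, put
\[
t=\lambda^{-2},\qquad s_n=\lambda^{n-j-3}\quad(0\leq n\leq j+1),\qquad a_i=\sqrt{s_{i+1}}\quad(1\leq i\leq j).
\]
Thus $s_{j+1}=t$. We have $\eps:=s_1f(a)=\lambda^{-\nu}$ for some $\nu$ depending only on $j$, and we fix $\kappa\geq4\nu+4$.

Started from $(u,0)$, the first two components of the diffusion are $U=u+\beta$ and $Z_t=\int_0^tf(U)\diff s+G$, where $\beta/\sqrt2$ is a standard Brownian motion. Given $U$, the variable $G$ is a centered Gaussian with variance $2\int_0^tU_1^{2\kappa}\diff s$. On the event $\{\sup_{s\leq t}|U_1|\leq\lambda^{-1/4}\}$, this variance is at most $2\eps^2\lambda^{-2}$. So, provided that $|u_1|\leq\lambda^{-1/4}/2$, \eqref{Eqn:Bernstein} gives
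\begin{equation}\label{Eqn:Noise}
\Prob(|G|>\eps)\leq Ce^{-\lambda^{3/2}/16}.
\end{equation}
Let $C_0=(j+1)4^{\bar m}$ and
\[
F(u)=\Prob\big(|Z_t|\leq(C_0+1)\eps,\ |U_t|\leq1\big).
\]

\emph{Step 1: a lower bound at $u=a$.} Let $E$ be the set of paths in $\R^j$ each of whose coordinates is bounded in absolute value by $\sqrt{s_{n-1}}$ on $[0,s_n]$, for every $1\leq n\leq j+1$. Let $I_1=[0,s_1]$ and $I_n=[s_{n-1},s_n]$ for $n\geq2$. If $\lambda\geq4$, then $\beta\in E$ as soon as, on every $I_n$, each coordinate of $\beta$ stays within $\frac12\sqrt{s_{n-1}}$ of its value at the left endpoint. These events are independent, and each has probability at least $e^{-C\lambda}$ by the Brownian small-ball estimate.

Let $h_i(s)=a_i(1-s/s_i)_+$, so that $\int|\dot h|^2=j\lambda$. Since $E$ is symmetric, the Cameron-Martin formula and Jensen's inequality give
\[
\Prob(U-h\in E)\geq e^{-j\lambda/4}\,\Prob(\beta\in E)\geq e^{-C_1\lambda}.
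\]
On this event, for $s\in I_n$, we have $|U_i|\leq\sqrt{s_{n-1}}=a_i\lambda^{(n-2-i)/2}$ if $i<n$, and $|U_i|\leq2a_i$ if $i\geq n$. Hence
\[
\int_{I_n}f(U)\diff s\leq4^{\bar m}\,\eps\,\lambda^{\,n-1+\sum_{i<n}(n-2-i)m_i}=4^{\bar m}\eps ,
\]
where the exponent vanishes by the definition of $m_{n-1}$ (trivially so for $n=1$). Thus $\int_0^tf(U)\diff s\leq C_0\eps$, and also $|U_t|\leq1$. By \eqref{Eqn:Noise}, $F(a)\geq\frac12e^{-C_1\lambda}$ for large $\lambda$.

\emph{Step 2: an upper bound at $u=a'=(Ra_1,a_2,\dots,a_j)$.} Fix $R$ with $R^2>4^{\bar m}(C_0+2)$ and $R^2/16\geq C_1+2$. By \eqref{Eqn:Bernstein}, outside an event of probability at most $2e^{-R^2\lambda/16}+2je^{-\lambda^2/16}$, we have $U_i\geq a_i'/2$ on $[0,s_1]$ for all $i$. In that case, since $m_1=1$,
\[
\int_0^tf(U)\diff s\geq4^{-\bar m}R^2\eps>(C_0+2)\eps .
\]
Together with \eqref{Eqn:Noise}, this shows that $F(a')\leq e^{-\lambda}F(a)$ for large $\lambda$.

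\emph{Step 3: conclusion.} The heat kernel is the product of the density of $(U,Z)$ and a Gaussian kernel in $w$. The function $F$ is an integral of the first factor over a subset of $\{|u|,|z|\leq1\}$. So if $\Lambda=\sup_\K|\cZ_{1,x}\log p_t|$, then $F(a)\leq e^{\Lambda Ra_1}F(a')$. Since $a_1=\lambda^{-(j+1)/2}$, we get
\[
\Lambda\geq\frac\lambda{Ra_1}=\frac1R\,t^{-(j+3)/4},
\]
which exceeds $t^{-A}$ for small $t$.
\end{proof}

\end{document}
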